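\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\title[Perfect powers in the monopole-dimer model]{Perfect powers in the monopole-dimer model on Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

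\begin{abstract}
Arora and Ayyer proved that the monopole-dimer partition function of a $d$-dimensional grid with even sides is a $2^{d-1}$-th power when there is one vertex weight and one edge weight for each direction. We determine the largest such power when the weights are arbitrary, subject only to a group of symmetries. We first do this for every group of mirror symmetries of a Cartesian product of plane bipartite graphs. For $d$ mirrors passing through no vertex, the exponents are $1,2,4,8,8,16,16,16,\dots$, so the fourth power in three dimensions needs no homogeneity. We then treat every symmetry group of a sufficiently large grid. Weights with the full symmetry of the cube always give a $2^{d-1}$-th power for $d\le 30$, but not for $d=31$. Finally, we extend the product formula to arbitrary bipartite factors, show that its root on a grid counts spanning forests, and prove that the monopole density tends to zero as the dimension grows.
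\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimer model} on a plane graph is solvable because its partition function is a Pfaffian~\cite{Kas}. One consequence is that symmetries of the graph leave arithmetic traces in the count. Jockusch~\cite{Joc} and Ciucu~\cite{Ciu} found factorisations for graphs with rotational and mirror symmetry, and Kuperberg~\cite{Kup} studied them through representations of a double cover of the symmetry group.

The \emph{monopole-dimer model} of Ayyer~\cite{Ayy15} allows isolated vertices at the cost of signed weights, and its partition function is a determinant. Arora and Ayyer~\cite{AA} extended it to Cartesian products of plane graphs. For the grid with even sides $m_1,\dots,m_d$, vertex weight $x$ and edge weight $a_i$ in direction $i$, they obtained the partition function
\begin{equation}\label{eq:AA}
\prod_{j_1=1}^{m_1/2}\cdots\prod_{j_d=1}^{m_d/2}
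\bigg(x^2+\sum_{i=1}^d 4a_i^2\cos^2\frac{j_i\pi}{m_i+1}\bigg)^{2^{d-1}},
\end{equation}
and asked what its $2^{d-1}$-th root counts. Arora~\cite{Aro} found formulas with the same exponent for cylinders and tori. These results come from explicit diagonalisation, with weights that are constant in each direction. For inhomogeneous weights, the closest result is Ayyer's theorem~\cite{Ayy20} that a suitable fixed-point-free involution makes the partition function a square.

Here we drop homogeneity altogether. Fix a group of symmetries and give every orbit of vertices and every orbit of edges its own variable. We determine the largest $n$ for which the partition function is an $n$-th power. Let $r(d)$ be the dimension of an irreducible module over the real Clifford algebra $\Cl_d$, generated by $d$ anticommuting elements of square $+1$. By~\cite{ABS},
\begin{equation}\label{eq:r}
\begin{array}{c|ccccccccc}
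d&0&1&2&3&4&5&6&7&8\\ \hline
r(d)&1&1&2&4&8&8&16&16&16
\end{array}
\qquad\text{and}\qquad r(d+8)=16\,r(d).
\end{equation}
For a $d$-dimensional grid with even sides at least $4$ and weights invariant under the coordinate reflections, the answer is $r(d)$. For a large cube with even sides and weights invariant under all its symmetries, the answer is
\[
2^{d-s}\,r(s),\qquad\text{where $s$ is the number of ones in the binary expansion of $d$.}
\]
Thus the exponent in \eqref{eq:AA} is forced by mirror symmetry exactly when $d\le4$, and by cubic symmetry exactly when $s\le 4$. The latter condition first fails at $d=31$.

In Section~\ref{sec:sym} we express the exponent through eigenvalue multiplicities and prove a lemma that splits reducible eigenspaces. In Section~\ref{sec:mirror} we find the exponent for every group of mirror symmetries of a product of plane bipartite graphs (Theorem~\ref{thm:mirror}). In Section~\ref{sec:grid} we find it for every group of symmetries of a large grid (Theorem~\ref{thm:grid}) and evaluate it for the full group (Theorem~\ref{thm:cubic}). Section~\ref{sec:product} extends \eqref{eq:AA} to arbitrary weighted bipartite factors (Theorem~\ref{thm:product}) and interprets the root (Theorem~\ref{thm:forest}). Section~\ref{sec:asym} settles the question in~\cite{AA} on the limit of the monopole density.

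Several ingredients are known. The use of the double cover is due to Kuperberg~\cite{Kup}. Huang, Chen, Feng, Yang and Zhao~\cite{HCFYZ} observed that mirrors and translations of these signed lattices generate real Clifford algebras, and applied this to band structures. The appearance of binary digits parallels Wagner's theorem~\cite{Wag} on spin representations of symmetric groups. Such arguments show that the partition function is \emph{at least} a certain power. Most of our work goes into showing that it is no higher power. For this we construct invariant weights with irreducible eigenspaces, a problem studied for Riemannian covers in~\cite{Zel} and for Cayley graphs in~\cite{CLOM}.

Our results have three limits. The factors must be bipartite. Optimality for groups that permute coordinates is proved for long sides, and we have not found the least sufficient length. The forest interpretation concerns the weights of Section~\ref{sec:product} only.

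\section{Monopole-dimer model}\label{sec:model}

Throughout, $G_1,\dots,G_k$ are finite, simple, connected plane bipartite graphs, and $P=G_1\square\cdots\square G_k$ has vertex set $V$. A \emph{square} of $P$ is a product of two edges from different factors. A \emph{grid} is a product of paths $P_{m_i}$ with \emph{sides} $m_i\ge2$. We write $\delta_v$ for the standard basis of $\R^V$, $\be_i$ for that of $\R^k$, and $\iota=\sqrt{-1}$.

Give each $G_i$ a Pfaffian orientation, and label its vertices by distinct integers so that adjacent labels have opposite parity. The labellings of paths, even cycles and two-dimensional grids in~\cite{AA,Aro} are of this kind. Following~\cite{AA}, a $G_i$-edge of $P$ at $(u_1,\dots,u_k)$ keeps its orientation if the number of even labels among $u_{i+1},\dots,u_k$ is even, and is reversed otherwise. Given vertex weights $x_v$ and edge weights $a_e$, let $X=\operatorname{diag}(x_v)$. Let $K$ be the skew-symmetric matrix with $K_{uv}=a_{uv}$ for each oriented edge $u\to v$ and with zeros at non-edges.

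A \emph{configuration} covers $V$ by disjoint isolated vertices, called \emph{monopoles}, and directed even loops, where a doubled edge is a loop of length two. A monopole at $v$ has weight $x_v$, and a loop $(v_0,\dots,v_{2l}=v_0)$ has weight $-\prod_jK_{v_jv_{j+1}}$. The \emph{partition function} $\cZ_P$ is the sum over configurations of the product of these weights.

\begin{theorem}[{\cite[Theorems 2.5 and 3.3]{Ayy15}, \cite[Theorem 3.8]{AA}}]\label{thm:det}
We have $\cZ_P=\det(X+K)$. In a plane graph with a Pfaffian orientation, an even loop $c$ enclosing $\chi(c)$ vertices has weight $(-1)^{\chi(c)}\prod_{e\in c}a_e$.
\end{theorem}

We prefer a symmetric matrix. Let $\Gamma_i$ be diagonal with entry $+1$ at odd labels and $-1$ at even labels, and put $\Gamma=\Gamma_1\otimes\cdots\otimes\Gamma_k$. Since $\Gamma$ anticommutes with $K$, the matrix $S=\Gamma K$ is symmetric. Write its entries as $\sgn(e)\,a_e$. Conjugation by the diagonal matrix with entries $1$ and $\iota$ on the two colour classes turns $K$ into $\iota S$, so
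\begin{equation}\label{eq:ZS}
\cZ_P=\det(X+\iota S).
\end{equation}
The \emph{sign} of a cycle is the product of $\sgn(e)$ over its edges. The definition of the orientation and Theorem~\ref{thm:det} give the following.
\begin{itemize}
\item[(S1)] Every square has sign $-1$.
\item[(S2)] A cycle $c$ of length $2l$ in a copy of $G_i$ has sign $(-1)^{l+1+\chi(c)}$.
\end{itemize}

\section{Symmetric weights on Cartesian products}\label{sec:sym}

A \emph{symmetry} of $P$ is an automorphism that preserves the sign of every cycle. A \emph{lift} of a symmetry $g$ is a matrix $\rho$ with $\rho\delta_v=\pm\delta_{gv}$ for all $v$ that commutes with $S$ when all edge weights are $1$.

\begin{lemma}\label{lem:lift}
An automorphism of $P$ induced by a reflection of one plane factor is a symmetry, and so is every automorphism of a grid. Every symmetry has exactly two lifts, $\pm\rho$.
\end{lemma}

\begin{proof}
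For an automorphism $g$, put $\phi(e)=\sgn(e)\sgn(ge)$. In the two cases named, (S1) and (S2) show that $\phi$ has product $1$ around every square and around every cycle in a copy of a factor. Exchanging two consecutive steps of a closed walk that lie in different factors changes the walk by a square. Such exchanges turn any closed walk into a concatenation of closed walks in copies of the factors. Hence $\phi$ has product $1$ around every cycle, and $g$ is a symmetry.

For any symmetry $g$, connectedness gives $\phi(uv)=h(u)h(v)$ for a function $h\colon V\to\{\pm1\}$ that is unique up to sign. The lifts are given by $\rho\delta_v=h(v)\delta_{gv}$.
\end{proof}

The same argument shows that two signings of a grid satisfying (S1) are conjugate by a diagonal matrix of signs. We may therefore treat a grid inside $P$ as a grid in its own right.

Let $A$ be a group of symmetries, and choose a lift $\rho_g$ of each $g\in A$. All the lifts form a group $\tilde A$ of order $2|A|$. A \emph{spin module} is a real representation of $\tilde A$ on which $-I$ acts as $-1$.

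\begin{definition}
Let $\cZ_{P,A}$ be the partition function with one independent variable for each $A$-orbit of vertices and each $A$-orbit of edges. The \emph{exponent} $\ex(P,A)$ is the largest $n$ such that $\cZ_{P,A}$ is the $n$-th power of a complex polynomial. Let $\mu(A)$ be the greatest common divisor of the dimensions of the spin modules.
\end{definition}

Let $U\subseteq V$ be $A$-stable. A real symmetric matrix on $\R^U$ is \emph{admissible} if it commutes with $\tilde A$ and its off-diagonal entries vanish outside the edges of $P$. The admissible matrices are exactly the restrictions of $X+S$ for real $A$-invariant weights. An eigenspace of such a matrix remains an eigenspace if we extend the matrix to a larger stable set by a suitable scalar block.

\begin{proposition}\label{prop:gcd}
The exponent $\ex(P,A)$ is the greatest common divisor of the dimensions of the eigenspaces of admissible matrices. In particular, $\mu(A)$ divides $\ex(P,A)$. The polynomial $\cZ_{P,A}$ has an $\ex(P,A)$-th root with integer coefficients.
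\end{proposition}

\begin{proof}
Regard $D=\det(tI+X+S)$ as an integer polynomial in $t$ and the orbit variables. By Gauss's lemma, $D=\prod_jF_j^{n_j}$ with distinct irreducible integer polynomials $F_j$ that are monic in $t$. Put $n=\gcd(n_j)$. For all real weights, the multiplicity of each root of $D$ is divisible by $n$. The discriminant of $\prod_jF_j$ in $t$ is a nonzero polynomial, and where it does not vanish the multiplicities are exactly the $n_j$. Since $X+S$ is symmetric, $n$ is the greatest common divisor in the statement.

Write $D=F^n$ with $F$ monic in $t$. Conjugation by $\Gamma$ shows that $D$ is unchanged when all edge weights are negated, so the same holds for $F$. By \eqref{eq:ZS}, $\cZ_{P,A}=F(0,x,\iota a)^n$, and this root has integer coefficients. Conversely, if $\cZ_{P,A}$ is an $m$-th power, then so is $D=\cZ_{P,A}(x+t,-\iota a)$, and $m$ divides $n$. Finally, every eigenspace of an admissible matrix is a spin module.
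\end{proof}

To show that $\ex(P,A)=\mu(A)$ we need small eigenspaces. We will obtain them by coupling a given eigenspace weakly to an unused part of the graph.

\begin{definition}
Let $N\subseteq V$ be $A$-stable and $y',z'\in N$. For an admissible matrix $H$ on $N$ close to $0$, put $\cG=(I-H)^{-1}$. We call $(N,y',z')$ a \emph{probe} if the $|A|$ functions $H\mapsto\cG_{y',\,gz'}$, $g\in A$, are linearly independent. A subspace $E$ is \emph{visible} at a vertex $y$ if no nonzero vector of $E$ vanishes on the orbit $Ay$.
\end{definition}

Visibility passes to subspaces and survives small perturbations of $E$. To verify that a triple is a probe, we take $H$ with zero diagonal and expand $\cG=\sum_nH^n$. The coefficient of a monomial in $\cG_{uv}$ is then the signed number of walks in $N$ from $u$ to $v$ whose edge variables multiply to that monomial.

\begin{lemma}\label{lem:split}
Let $U$ and $N$ be disjoint $A$-stable sets, let $(N,y',z')$ be a probe, and let $y,z\in U$ be neighbours of $y',z'$ respectively. Let $E$ be an eigenspace of an admissible matrix $M$ on $U$ that is visible at every vertex of a set $T\supseteq\{y,z\}$. Suppose that $E$ is reducible, and let $W$ be an irreducible submodule. Then some admissible matrix on $U\cup N$ has an eigenspace of dimension less than $\dim E$ that contains a copy of $W$ and is visible at every vertex of $T$.
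\end{lemma}

\begin{proof}
We may assume that $E=\ker M$. The maps
\[
C_y=\sum_{g\in A}(\rho_g\delta_{y'})(\rho_g\delta_y)^{\mathsf T},\qquad
C_z=\sum_{g\in A}(\rho_g\delta_{z'})(\rho_g\delta_z)^{\mathsf T}
\]
from $\R^U$ to $\R^N$ commute with $\tilde A$ and are supported on edges. Put $C=\alpha C_y+\beta C_z$. We first claim that, for some real $\alpha,\beta$ and some small admissible $H$, the quadratic form $f(\psi)=\langle C\psi,\cG C\psi\rangle$ on $E$ is not a multiple of $|\psi|^2$.

Suppose that it always is. Let $\eta$ and $\zeta$ be the orthogonal projections of $\delta_y$ and $\delta_z$ to $E$. Both are nonzero, because $E$ is a submodule visible at $y$ and $z$. The vertices $gz'$ are distinct by the definition of a probe. So for $\alpha=0$, $\beta=1$, $H=0$ we have $f(\psi)=\sum_g\langle\rho_g\zeta,\psi\rangle^2$. This form is nonzero and hence positive definite, so the vectors $\rho_g\zeta$ span $E$. Next, the coefficient of $\alpha\beta$ in $f$ is
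\[
2\sum_{h\in A}\langle\delta_{y'},\cG\rho_h\delta_{z'}\rangle\,f_{\rho_h\zeta}(\psi),
\qquad\text{where}\quad
f_\xi(\psi)=\sum_{g\in A}\langle\rho_g\eta,\psi\rangle\langle\rho_g\xi,\psi\rangle .
\]
The scalar factors $\pm\cG_{y',hz'}$ are linearly independent functions of $H$, so each $f_{\rho_h\zeta}$ is a multiple of $|\psi|^2$. By linearity, so is $f_\xi$ for every $\xi\in E$. Write $E$ as an orthogonal sum of nonzero submodules $E_1,E_2$, where the component $\eta_1$ of $\eta$ in $E_1$ is nonzero. Then $f_{\eta_1}$ vanishes on $E_2$, while $f_{\eta_1}(\eta_1)=\sum_g\langle\rho_g\eta_1,\eta_1\rangle^2>0$. This contradiction proves the claim.

Fix $\alpha,\beta,H$ as in the claim, and consider the admissible matrices
\[
M_\epsilon=\begin{pmatrix}M&\epsilon C^{\mathsf T}\\ \epsilon C&H-I\end{pmatrix}.
\]
The kernel of $M_0$ is $E$. For small $\epsilon$, let $E_\epsilon$ be the sum of the eigenspaces of $M_\epsilon$ with eigenvalues near $0$. Then $E_\epsilon\to E$, and orthogonal projection is an isomorphism of modules $E\to E_\epsilon$.

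Suppose that $E_\epsilon$ is a single eigenspace, with eigenvalue $\lambda_\epsilon$, along a sequence $\epsilon\to0$. Fix a nonzero $\psi\in E$, and let $u_\epsilon$ be the $U$-component of its projection to $E_\epsilon$. Eliminating the $N$-component from the eigenvalue equation and pairing with $\psi$ gives
\[
\big\langle C\psi,\,((1+\lambda_\epsilon)I-H)^{-1}Cu_\epsilon\big\rangle=\epsilon^{-2}\lambda_\epsilon\langle\psi,u_\epsilon\rangle .
\]
Since $u_\epsilon\to\psi$ and $\lambda_\epsilon\to0$, we get $f(\psi)/|\psi|^2=\lim\epsilon^{-2}\lambda_\epsilon$. The right side does not depend on $\psi$, contrary to the claim. So for small $\epsilon\ne0$ the space $E_\epsilon$ is a sum of at least two eigenspaces. One of them contains a copy of $W$, and all are visible on $T$.
\end{proof}

\section{Cartesian products of mirror-symmetric plane graphs}\label{sec:mirror}

For each $i$, let $\sigma_i$ be an automorphism of $G_i$ that is either trivial or induced by a reflection of the plane, and let it act on $P$ through the $i$-th coordinate. Let $\Omega$ be the set of $i$ for which $\sigma_i$ fixes no vertex, and put $d=|\Omega|$. For a grid we reverse each path, so that $\Omega$ indexes the even sides. For $g\in\langle\sigma_1,\dots,\sigma_k\rangle$, let $|g|$ be the number of $i\in\Omega$ for which $g$ acts nontrivially on $G_i$.

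\begin{theorem}\label{thm:mirror}
Let $A$ be any subgroup of $\langle\sigma_1,\dots,\sigma_k\rangle$. Let $A_0$ be maximal among the subgroups of $A$ all of whose elements satisfy $|g|\equiv0$ or $1\pmod4$. Then $\cZ_{P,A}$ is the $[A:A_0]$-th power of a polynomial with integer coefficients. If no $G_i$ with $i\in\Omega$ is a single edge, then
\[
\ex(P,A)=[A:A_0].
\]
\end{theorem}

We begin by describing the lifts. For $i\in\Omega$, some edge of $G_i$ meets the axis of $\sigma_i$. By planarity it is its own mirror image, so it has the form $\{v_i,\sigma_iv_i\}$. For $i\notin\Omega$, choose a fixed vertex. The product of these edges and vertices is a $d$-dimensional hypercube $Q$, which we call the \emph{core}. Fix $o\in Q$. For $i\in\Omega$, let $Y_i$ be the signed adjacency matrix of the $G_i$-edges of $Q$, acting on $\R^Q$. By (S1) the $Y_i$ are anticommuting involutions, and they commute with the lifts of all the $\sigma_j$.

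Let $\gamma_i$ be the lift of $\sigma_i$ with $\gamma_i\delta_o=Y_i\delta_o$ if $i\in\Omega$, and with $\gamma_i\delta_o=\delta_o$ otherwise. For $i,j\in\Omega$ we have $\gamma_i\gamma_j\delta_o=Y_jY_i\delta_o$. A lift of a given symmetry is determined by its value at $\delta_o$. Hence the $\gamma_i$ with $i\in\Omega$ are anticommuting involutions, and the other $\gamma_i$ square to $I$ and commute with every $\gamma_j$. It follows that
\begin{equation}\label{eq:sq}
\rho_g^2=(-1)^{\binom{|g|}{2}}I .
\end{equation}

\begin{lemma}\label{lem:dim}
Every irreducible spin module of $A$ has dimension $[A:A_0]$.
\end{lemma}

\begin{proof}
Give the module an invariant inner product. By \eqref{eq:sq}, every lift of an element of $A_0$ squares to $I$. These lifts therefore commute and have a common real unit eigenvector $u$. The vectors $\rho_gu$, with $g$ running over coset representatives of $A_0$, span the module. If $g\notin A_0$, then by maximality the coset $gA_0$ contains an element $h$ with $\rho_h^2=-I$. The operator $\rho_h$ is skew-symmetric, so $\langle u,\rho_gu\rangle=\pm\langle u,\rho_hu\rangle=0$. Thus the spanning vectors are orthonormal.
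\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The first assertion follows from Proposition~\ref{prop:gcd} and Lemma~\ref{lem:dim}. For the second, it suffices to find one irreducible eigenspace. This is trivial if $d=0$. For $i\in\Omega$, the graph $G_i$ is connected and has more than two vertices, so it contains a path $u_i,v_i,\sigma_iv_i,\sigma_iu_i$. The product of these paths with the fixed vertices of the other factors is an $A$-stable grid. Replacing $P$ by this grid and $A$ by its image, we may assume that $V=\{\pm\frac12,\pm\frac32\}^d$ and that $A$ is a group of sign changes.

Let $P^{(j)}$ be the subgrid on which all coordinates after the $j$-th equal $\frac32$, and put
\[
A_j=A\cap\langle\sigma_1,\dots,\sigma_j\rangle,\qquad y=(\tfrac12,\tfrac32,\dots,\tfrac32),\qquad z=(\tfrac32,\dots,\tfrac32).
\]
We show by induction on $j\ge1$ that some $A_j$-admissible matrix on $P^{(j)}$ has an irreducible eigenspace visible at $y$ and $z$. For $j=1$, take unit edge weights. A signed path is conjugate to an unsigned one by a diagonal matrix of signs, so its largest eigenvalue is simple and has a nowhere-zero eigenvector.

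Let $j\ge2$, and let $M'$ and $E'$ be the matrix and eigenspace for $j-1$. If $A_j=A_{j-1}$, extend $M'$ by a scalar block. Otherwise choose $g\in A_j\setminus A_{j-1}$. Let $U$ and $N$ be the sets of vertices of $P^{(j)}$ whose $j$-th coordinate is $\pm\frac32$ and $\pm\frac12$ respectively. The matrix $M'\oplus\rho_gM'\rho_g^{-1}$ is $A_j$-admissible on $U$, and its eigenspace $E=E'\oplus\rho_gE'$ is visible at $y$ and $z$. If $E$ is irreducible, we again extend by a scalar block.

If $E$ is reducible, we apply Lemma~\ref{lem:split} with $y'=y-\be_j$ and $z'=z-\be_j$. It gives an eigenspace of dimension less than $2\dim E'$, visible at $y$ and $z$. By Lemma~\ref{lem:dim} for $A_{j-1}$, every spin module of $A_j$ has dimension divisible by $\dim E'$. So the new eigenspace is irreducible.

It remains to check that $(N,y',z')$ is a probe. Give one variable to each orbit of edges of $N$ under $\langle\sigma_1,\dots,\sigma_j\rangle$. Define a path $\omega$ from $y'$ to $z'$ as follows: lower the coordinates $2,\dots,j-1$ in turn to $\frac12$, raise the first coordinate to $\frac32$, and then raise the coordinates $2,\dots,j-1$ in turn to $\frac32$. This path is self-avoiding, and for $1\le i\le j$ its $i$-th vertex $p_i$ has $i$-th coordinate $\frac12$.

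For $w\subseteq\{1,\dots,j\}$, multiply the variables of the edges of $\omega$ and of the edges $\{p_i,\sigma_ip_i\}$ with $i\in w$. Consider a walk from $y'$ with this monomial, and fold it by taking absolute values of the coordinates. The folded walk uses each edge of $\omega$ once, and a loop at $p_i$ once for each $i\in w$. It must therefore run along $\omega$ and take the loops in order. Sign changes act freely, so there is exactly one such walk, and it ends at $(\prod_{i\in w}\sigma_i)z'$. Hence each $\cG_{y',hz'}$ contains a monomial that occurs in none of the others.
\end{proof}

\begin{corollary}\label{cor:mirror}
Let $P$ be a grid with $d$ even sides and any number of odd sides.
\begin{enumerate}
\item For weights invariant under all coordinate reflections, $\cZ_P$ is an $r(d)$-th power.
\item For weights invariant under the reflection in the centre, $\cZ_P$ is a square if $d\equiv2$ or $3\pmod4$.
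\end{enumerate}
If no side has length $2$, the exponent is exactly $r(d)$ in \textup{(1)}. In \textup{(2)} it is then $2$ if $d\equiv2$ or $3\pmod 4$, and $1$ otherwise.
\end{corollary}

\begin{proof}
In (1), the $\gamma_i$ with $i\in\Omega$ generate $\Cl_d$, and any $\Cl_d$-module becomes a spin module when the other $\gamma_i$ act trivially. So $[A:A_0]=r(d)$. In (2), $A=\{1,g\}$ with $|g|=d$.
\end{proof}

\begin{example}
Take a three-dimensional grid with even sides, and let $A$ consist of the identity and the half-turns about the three axes. Each half-turn has $|g|=2$, so $A_0$ is trivial. Invariance under these rotations alone therefore gives the fourth power found in~\cite{AA}. For the $2\times2\times2$ grid there are two vertex orbits and three edge orbits, and $\cZ_{P,A}=(x_1x_2+a_1^2+a_2^2+a_3^2)^4$.
\end{example}

\begin{remark}
The condition on single edges cannot simply be dropped. For the hypercube with all reflections, \eqref{eq:AA} gives exponent $2^{d-1}$, which exceeds $r(d)$ for $d\ge5$.
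\end{remark}

\section{Grid graphs with arbitrary symmetry}\label{sec:grid}

Centre the grid at the origin of $\R^k$. The $i$-th coordinate is then an integer if $m_i$ is odd, and half an odd integer if $m_i$ is even. The automorphisms are the signed permutations of the coordinates that preserve $V$.

\begin{theorem}\label{thm:grid}
Let $k\ge3$, let $A$ be any group of automorphisms of a $k$-dimensional grid $P$, and suppose that every side is at least $7k^2|A|$. Then every irreducible spin module occurs as an eigenspace of an admissible matrix. Consequently,
\[
\ex(P,A)=\mu(A).
\]
\end{theorem}

\begin{proof}
Put $R=3k+1+(2k^2+1)|A|$. Since $2R+1\le7k^2|A|$, the grid contains every point of its lattice whose coordinates all lie in $[-R,R]$. Call this set $\Lambda$. Divide the coordinates into at most two classes, according to the parity of the side. Let $B\supseteq A$ be the group of signed permutations that preserve each class. It acts on $\Lambda$. Renumber the coordinates so that each class is an interval and $k-1,k$ lie in the same class.

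The group $B$ is a finite reflection group. Its $k$ simple reflections are the sign change $\sigma_i$ of the first coordinate of each class and the transpositions $(i,i+1)$ within a class. Let $F$ be the set of points of $\Lambda$ whose coordinates are nonnegative and weakly increasing within each class. We use three standard facts~\cite[\S\S1.8, 1.12]{Hum}. Each $B$-orbit in $\Lambda$ meets $F$ exactly once. The stabiliser of a point of $F$ is generated by the simple reflections fixing it. Every element of $B$ has length at most $k^2$ as a word in the simple reflections.

\emph{Step 1: a large eigenspace.}
For $i<k$, let $c_i$ be whichever of $3i$ and $3i+\frac12$ occurs as an $i$-th coordinate. Put $b(t)=(c_1,\dots,c_{k-1},t)$, where $t$ runs over the values of the last coordinate in $[3k,R]$. Assign the direction $-\be_i$ to the simple reflection $\sigma_i$, and the direction $+\be_i$ to $(i,i+1)$. In all cases $i<k$. Since $k<2(k-1)$, some direction $\bff\in\{\pm\be_1,\dots,\pm\be_{k-1}\}$ is unassigned. The points $b(t)+\bff$ form a path $T\subseteq F$, and they have trivial stabilisers. So the paths $gT$, $g\in A$, are disjoint.

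On their union, give weight $1$ to the edges of these paths and weight $0$ to everything else. Let $\psi$ be the nowhere-zero eigenvector for the largest eigenvalue on $T$. The corresponding eigenspace $E$ on the union has basis $\{\rho_g\psi:g\in A\}$ and is visible at every vertex of $T$. It maps onto any irreducible spin module $W$ by $\rho_g\psi\mapsto\rho_gw$, where $0\ne w\in W$. Hence it contains a copy of $W$.

\emph{Step 2: disjoint probes.}
The range of $t$ contains $|A|$ disjoint intervals $[t_0,t_1]$ with $t_1=t_0+2k^2$. For each of them, let $N$ be the union of the $B$-orbits of the points of $F\setminus T$ with last coordinate in $[t_0,t_1]$. These sets are disjoint from one another and from the translates of $T$. Put $y'=b(t_0)$ and $z'=b(t_1)$, which have neighbours $y'+\bff$ and $z'+\bff$ on $T$. We claim that $(N,y',z')$ is a probe.

Give one variable to each $B$-orbit of edges of $N$. Let $g\in B$ have a reduced word $\theta_1\cdots\theta_l$. We build a path $\omega_g$ in $F$ from $y'$ to $z'$ out of $l$ excursions. The $p$-th excursion starts at $b(t)$, where $t=t_0+2(p-1)$. It moves in the direction assigned to $\theta_p$ as far as $F$ allows, reaching a point $u_p$. It then takes one step $\be_k$, moves straight back to $b(t+1)$, and steps to $b(t+2)$. After the last excursion, the path goes straight to $z'$. The last coordinate never decreases, and the path is straight on each level, so $\omega_g$ is self-avoiding. It misses $T$ because $\bff$ is unassigned.

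There are two kinds of excursion. If $\theta_p$ fixes $u_p$, then $u_p$, and possibly the next vertex, have stabiliser $\{1,\theta_p\}$. Otherwise $\theta_p=\sigma_i$ and the $i$-th coordinate of $u_p$ is $\frac12$. In this second case we call $\{u_p,\theta_pu_p\}$ an \emph{extra edge}. All remaining vertices of $\omega_g$ have trivial stabiliser. Let $a^g$ be the product of the variables of the edges of $\omega_g$ and of the extra edges.

Consider a walk from $y'$ with monomial $a^g$, and fold it into $F$. The extra edges become loops, and the folded walk must run along $\omega_g$, taking each loop once. Suppose that the walk is at $hv$, with $h\in B$, and that $vv'$ is the next edge of $\omega_g$. Its possible next vertices are the $h\kappa v'$ with $\kappa$ in the stabiliser of $v$. So the continuation is unique, except that on leaving the mirror of $\theta_p$ the walk may either keep $h$ or replace it by $h\theta_p$. An extra edge always replaces $h$ by $h\theta_p$. Thus the walks correspond to distinct subwords of $\theta_1\cdots\theta_l$, and each ends at $hz'$, where $h$ is the product of its subword. The whole word occurs exactly once.

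It follows that $a^g$ has coefficient $\pm1$ in $\cG_{y',gz'}$, and that it occurs in another $\cG_{y',hz'}$ only if $h$ is shorter than $g$. By induction on length, the functions $\cG_{y',gz'}$, $g\in B$, are linearly independent. Since $B$-invariant weights are $A$-invariant, the claim follows.

\emph{Step 3: splitting.}
Fix an irreducible spin module $W$, and start from the eigenspace $E$ of Step 1. While the current eigenspace is reducible, apply Lemma~\ref{lem:split} with an unused probe. Each application lowers the dimension and keeps both a copy of $W$ and visibility on $T$. As $\dim E=|A|$, we have enough probes, and we end with an eigenspace isomorphic to $W$. Proposition~\ref{prop:gcd} now gives $\ex(P,A)=\mu(A)$.
\end{proof}

We now evaluate $\mu(A)$ for the full group. Write $s_2(n)$ for the number of ones in the binary expansion of $n$.

\begin{theorem}\label{thm:cubic}
Let $P$ be a grid whose distinct even side lengths occur $d_1,\dots,d_q$ times, and put $d=\sum_jd_j$ and $s=\sum_js_2(d_j)$. Let $A$ be the group of all automorphisms of $P$. Then
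\[
\mu(A)=2^{d-s}\,r(s).
\]
Hence $\cZ_{P,A}$ is a $2^{d-s}r(s)$-th power, and this is the exact exponent under the hypotheses of Theorem~\ref{thm:grid}.
\end{theorem}

\begin{proof}
Take the core $Q$ at the centre of the grid, and let $o\in Q$ have all coordinates in $\{0,\frac12\}$. The signed permutations of the odd sides fix $Q$ pointwise. Their lifts that fix $\delta_o$ form a direct factor of $\tilde A$, which does not affect $\mu(A)$. The group $\Sigma=S_{d_1}\times\cdots\times S_{d_q}$, which permutes equal even sides, also fixes $o$. Identify it with its group of lifts fixing $\delta_o$. For $\pi\in\Sigma$ we have $\pi Y_i\pi^{-1}=Y_{\pi(i)}$, so evaluation at $\delta_o$ gives $\pi\gamma_i\pi^{-1}=\gamma_{\pi(i)}$. We must therefore find the greatest common divisor of the dimensions of the real modules over $\Cl_d\rtimes\Sigma$, a product form of Sergeev's algebra~\cite{Ser}.

We first show, by induction on $d$, that $2^{d-s}r(s)$ divides the dimension of every module. If all $d_j\le1$, then $s=d$ and this is clear. Otherwise suppose that $d_1\ge2$, and put $n=\lfloor d_1/2\rfloor$. For $1\le l\le n$, let
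\[
\tau_l=(2l-1,2l),\qquad \alpha_l=\frac{\gamma_{2l-1}-\gamma_{2l}}{\sqrt2},\qquad \beta_l=\frac{\gamma_{2l-1}+\gamma_{2l}}{\sqrt2}.
\]
The invertible element $\alpha_l$ anticommutes with $\tau_l$ and commutes with the other $\tau_{l'}$. So the $2^n$ joint eigenspaces of the $\tau_l$ have equal dimension. The common fixed space is preserved by the anticommuting involutions $\beta_1,\dots,\beta_n,\gamma_{2n+1},\dots,\gamma_d$. It is also preserved by the group $S_n$ that permutes the pairs, and by $S_{d_2},\dots,S_{d_q}$. It is thus a module for the data $(n,d_1-2n,d_2,\dots,d_q)$, which has sum $d-n$ and the same $s$. By induction its dimension is divisible by $2^{d-n-s}r(s)$, as required.

For the converse, split each $d_j$ into distinct powers of $2$. This divides the $d$ coordinates into $s$ blocks. The subgroup $\Sigma'\le\Sigma$ preserving each block has odd index, because the exponent of $2$ in $n!$ is $n-s_2(n)$. The normalised sums of the $\gamma_i$ over the blocks are fixed by $\Sigma'$ and generate a subalgebra $\Cl_s$. Extending them to an orthonormal basis of the span of the $\gamma_i$ shows that $\Cl_d$ is a free right $\Cl_s$-module of rank $2^{d-s}$. If $W$ is an irreducible $\Cl_s$-module, then $\Cl_d\otimes_{\Cl_s}W$ is a module over $\Cl_d\rtimes\Sigma'$ of dimension $2^{d-s}r(s)$. Inducing it to $\Cl_d\rtimes\Sigma$ multiplies the dimension by an odd number. Finally, $\Cl_d$ is itself a module of dimension $2^d$. So $\mu(A)$ divides $2^{d-s}r(s)$.
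\end{proof}

\begin{corollary}
Let $P$ be the $d$-dimensional cube of even side $m$, and let $A$ be its full automorphism group. If $s_2(d)\le4$, and in particular if $d\le30$, then $\ex(P,A)=2^{d-1}$ for every $m$. If $s_2(d)\ge5$ and $m$ is large, then $\ex(P,A)<2^{d-1}$. For $d=31$ and large $m$, the exponent is $2^{29}$.
\end{corollary}

\begin{proof}
The matrix $\sum_iY_i$ on the core is admissible, has square $dI$ and has trace $0$. It therefore has an eigenspace of dimension $2^{d-1}$, so the exponent divides $2^{d-1}$. By \eqref{eq:r}, $r(s)=2^{s-1}$ for $1\le s\le4$, and $r(s)<2^{s-1}$ for $s\ge5$. Now apply Theorem~\ref{thm:cubic}.
\end{proof}

\section{The product formula and its root}\label{sec:product}

Call the weights \emph{separable} if every vertex has weight $x$ and the weight of a $G_i$-edge depends only on its projection to $G_i$. No symmetry is assumed in this section. Let $S_i$ be the matrix $S$ of the weighted graph $G_i$. Let $U_i$ be a colour class of $G_i$ of minimum size, and put $n_i=|V(G_i)|-2|U_i|$. Let $L_i$ be the restriction of $S_i^2$ to $\R^{U_i}$. For $J\subseteq[k]=\{1,\dots,k\}$, define
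\[
T_J=\det\Big(x^2I+\sum_{i\notin J}I\otimes\cdots\otimes L_i\otimes\cdots\otimes I\Big),
\]
where the matrix acts on $\bigotimes_{i\notin J}\R^{U_i}$. In particular, $T_{[k]}=x^2$. Each $T_J$ is a polynomial with integer coefficients.

\begin{theorem}\label{thm:product}
For separable weights,
\[
\cZ_P=\prod_{J\subseteq[k]}T_J^{\,2^{k-1-|J|}\prod_{i\in J}n_i},
\]
where $T_{[k]}^{1/2}$ means $x$. If every factor has colour classes of equal size, then $\cZ_P=T_\emptyset^{2^{k-1}}$.
\end{theorem}

The spectral computation behind this formula is known for products of oriented and signed graphs~\cite{CH,CLL,HLL}. We include it because it is short.

\begin{proof}
We have $S=\sum_i\Gamma_1\otimes\cdots\otimes\Gamma_{i-1}\otimes S_i\otimes I\otimes\cdots\otimes I$. Since $S_i$ anticommutes with $\Gamma_i$, the summands anticommute, and $S^2=\sum_iI\otimes\cdots\otimes S_i^2\otimes\cdots\otimes I$. The spectrum of $S_i^2$ consists of two copies of the spectrum of $L_i$ and $n_i$ further zeros. As $S$ is conjugate to $-S$, we obtain
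\[
\cZ_P^2=\det(x^2I+S^2)=\prod_{J\subseteq[k]}T_J^{\,2^{k-|J|}\prod_{i\in J}n_i}.
\]
For real weights and $x>0$, both $\cZ_P$ and the $T_J$ are positive, so we may take square roots.
\end{proof}

For the path $P_m$ with constant weight $a$, the eigenvalues of $L_i$ are $4a^2\cos^2\frac{j\pi}{m+1}$ for $1\le j\le\lfloor m/2\rfloor$. This recovers \cite[Theorem~6.1]{AA}. Even cycles give the cylindrical and toroidal formulas of~\cite{Aro}.

Now let $P$ be a grid, with its paths labelled $1,\dots,m_i$. A \emph{node} is a vertex all of whose labels are even. Suppose that we choose, for each node $v$, either a monopole at $v$ or a dimer $\{v,v\pm\be_i\}$ of $P$. Extend each dimer to an arrow $v\to v\pm2\be_i$, which may leave the grid. We call the choice a \emph{forest} if the arrows contain no directed cycle. Cycles of length two are excluded too, so the dimers of a forest are disjoint.

\begin{theorem}\label{thm:forest}
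For a grid with separable weights,
\[
T_\emptyset=\sum_{\text{forests}}x^{2\,\#\text{monopoles}}\prod_{\text{dimers }e}a_e^2 .
\]
Each $T_J$ is the same sum for the grid with the factors in $J$ deleted. In particular, when all sides are even, the $2^{k-1}$-th root of $\cZ_P$ is the generating function of forests.
\end{theorem}

\begin{proof}
Take $U_i$ to be the set of even labels. Then $L_i$ is tridiagonal, with diagonal entry $\sum_{e\ni u}a_e^2$ at $u$. If $e=\{u,u+1\}$ and $e'=\{u+1,u+2\}$, its entries at $(u,u+2)$ and $(u+2,u)$ have product $a_e^2a_{e'}^2$. Replace these two entries by $-a_e^2$ and $-a_{e'}^2$ respectively. The characteristic polynomial of a tridiagonal matrix depends only on its diagonal and on these products. So the spectra of the $L_i$, and hence $T_\emptyset$, are unchanged.

The matrix defining $T_\emptyset$ is now the reduced Laplacian of a weighted digraph on the nodes and a sink. Each node has an arc of weight $x^2$ to the sink. It also has an arc of weight $a_e^2$ for each incident edge $e$, which follows the arrow of $e$ and ends at the sink if that arrow leaves the grid. By the matrix-tree theorem~\cite{Tut}, the determinant is the weighted sum over choices of one outgoing arc at each node that contain no directed cycle. These choices are the forests.
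\end{proof}

The passage from dimers to arrows is the one in Temperley's bijection for plane graphs~\cite{KPW}, used here in any dimension.

\begin{example}
The hypercube has one node, which carries a monopole or one of $k$ dimers. This explains the root $x^2+a_1^2+\cdots+a_k^2$ noted in~\cite{AA}. The $4\times2\times2$ grid with weights $a,b,c$ has two nodes, and the only forbidden choice has them pointing at each other. Its partition function is therefore the fourth power of
\[
(x^2+2a^2+b^2+c^2)(x^2+a^2+b^2+c^2)-a^4 .
\]
\end{example}

\section{Asymptotic behaviour}\label{sec:asym}

Let $\varrho_d$ be the monopole density of the limiting $d$-dimensional grid with all weights equal to $1$. Differentiating the free energy in~\cite[Section~7.2]{AA} gives
\[
\varrho_d=\mathbb{E}\big[\xi_d^{-1}\big],\qquad \xi_d=1+\sum_{i=1}^d4\cos^2\theta_i,
\]
where the $\theta_i$ are independent and uniform on $[0,\pi/2]$. Arora and Ayyer observed numerically that $\varrho_d$ decreases, and asked whether it tends to $0$.

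\begin{proposition}
The sequence $\varrho_d$ is strictly decreasing, and $\varrho_d=\frac1{2d+1}+O(d^{-2})$.
\end{proposition}

\begin{proof}
The first assertion holds because $\xi_{d+1}>\xi_d$ almost surely. The variable $\xi_d\ge1$ has mean $m=2d+1$ and variance $2d$, and
\[
\frac1{\xi_d}=\frac1m-\frac{\xi_d-m}{m^2}+\frac{(\xi_d-m)^2}{m^2\xi_d}.
\]
The middle term has mean zero. On the event $\xi_d\ge m/2$, the last term contributes at most $4d/m^3$ to the expectation. On the complementary event it is at most $1$, and that event has probability exponentially small in $d$ by Hoeffding's inequality.
\end{proof}

\end{document}
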